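\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}

\title{A Note on Induced $4$-Paths and Monochromatic $4$-Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The path $P_4$ is the only graph on four vertices whose inducibility is unknown.
Since 2013 the best lower bound has been $1173/5824 \approx 0.201408$, due to Even-Zohar and Linial.
We raise it to $0.201817$ with a construction on the vertices and faces of the icosahedron.
We also obtain a small improvement on the recent bound of Even-Zohar and Feinstein
for the least density of $4$-cliques and $4$-anticliques.
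Both computations can be followed by hand.
\end{abstract}

\section{Introduction}\label{introsect}

For graphs $H$ and $G$, write $P(H,G)$ for the probability that
a random set of $|H|$ vertices of $G$ induces a copy of $H$.
Its extreme values in large graphs,
$$ I(H) = \lim_{n\to\infty}\max_{|G|=n} P(H,G), \qquad\qquad
   i(H) = \lim_{n\to\infty}\min_{|G|=n} P(H,G), $$
are the \emph{inducibility} and the \emph{minimal inducibility} of $H$.
The same definitions apply to a formal sum $H+H'$, whose density is $P(H,G)+P(H',G)$.
The subject goes back to Pippenger and Golumbic~\cite{PG}.
We return here to the two problems on four vertices that were treated by Even-Zohar and Linial~\cite{EL}.

Since the work of Hirst~\cite{Hirst}, the inducibility is known for every $4$-vertex graph except the path~$P_4$.
Exoo~\cite{Exoo} found a good construction for $P_4$, the nested blow-up of the Paley graph of order~$17$,
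whose density is about $0.1954$.
Even-Zohar and Linial combined nested blow-ups with Thomason's tensor product~\cite{T97} and reached
$$ I(P_4) \;\geq\; 1173/5824 \;\approx\; 0.201408 . $$
In the other direction, Vaughan~\cite{flagmatic} used Razborov's flag algebras~\cite{Razborov}
to obtain an upper bound of about $0.204513$.
Both are still listed as the best known bounds in the 2026 paper~\cite{BGLLPS}.
Our main result closes about $13\%$ of the gap between them.

\begin{prop}\label{IP4}
$I(P_4) > 0.201817$.
\end{prop}

The second problem concerns $i(K_4+A_4)$, where $A_4$ is the edgeless graph on four vertices.
This is the Ramsey multiplicity constant of $K_4$.
Erd\H{o}s~\cite{Erdos} expected it to equal $1/32$, the value given by a random graph,
and Thomason~\cite{T89,T97} showed that it is smaller.
The upper bound $1411/46592 \approx 0.030284$ of~\cite{EL}
was lowered to $0.030145$ by Parczyk, Pokutta, Spiegel and Szab\'o~\cite{PPSS},
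and then to $0.030143$ by McKay (see~\cite{PPSS,EF}).
Even-Zohar and Feinstein~\cite{EF} have recently uncovered the structure behind these computer-generated graphs.
They obtained the current record of approximately $0.030138878$,
and raised the possibility that their construction is optimal.
The best known lower bound is about $0.0296$~\cite{GLLV,PPSS}.
By changing the last step of the construction in~\cite{EF} we show that it is not optimal,
although the gain is only about $2\cdot10^{-8}$.

\begin{prop}\label{iK4A4}
$i(K_4+A_4) < 0.03013886$.
\end{prop}

The exact values of both constants remain open.

\emph{Overview:}
Section~\ref{constsect} sets up a weighted version of the framework of~\cite{T97,EL} and describes the two constructions.
Their densities are evaluated in Section~\ref{compsect}.
In Section~\ref{discsect} we compare the new construction for $P_4$ with the previous one, and indicate what is left to do.

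\section{Construction}\label{constsect}

It is convenient to allow random edges, and to record edges by signs.
A \emph{kernel} is a symmetric function $U : V\times V \to [-1,1]$, where $V$ is a finite probability space.
It generates a random graph on $\{1,\dots,n\}$ as follows.
Draw $x_1,\dots,x_n \in V$ independently,
and then join each pair $i,j$ independently with probability $(1-U(x_i,x_j))/2$.
Thus $-1$ stands for an edge and $+1$ for a non-edge.
Let $R(H,U)$ be the probability that for $n=|H|$ the outcome is isomorphic to $H$.
For every larger $n$ this is the expected density of $H$, and so
\begin{equation}\label{sample}
I(P_4) \geq R(P_4,U), \qquad\qquad i(K_4+A_4) \leq R(K_4+A_4,U).
\end{equation}

For a graph $H$ on $\{1,2,3,4\}$ put
$$ \hat r(H,U) \;=\; \E \prod_{ij \in E(H)} U(x_i,x_j) . $$
These numbers form the \emph{spectral profile} of~\cite{EL}.
The probability of generating a given labeled graph $H$ equals
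$\frac1{64}\sum_{H'}(-1)^{e(H\cap H')}\hat r(H',U)$.
Summing over the twelve labeled paths gives, as in~\cite{EL},
$$ R(P_4,U) = \tfrac{3}{16}\big(1 - \hat r(K_4,U) + \hat r(M_4,U) - \hat r(C_4,U) + 4\hat r(Q_4,U) - 4\hat r(V_4,U)\big). $$
Here $M_4$ is a perfect matching, $Q_4$ is a triangle with a pendant edge,
and $V_4$ consists of two adjacent edges and an isolated vertex.
Call $U$ \emph{balanced} if $\E_y U(x,y)=0$ for every $x$.
In this case $\hat r(H,U)=0$ whenever $H$ has a vertex of degree one. Hence, for balanced kernels,
\begin{equation}\label{funcP4}
R(P_4,U) = \tfrac{3}{16}\big(1+F(U)\big), \qquad\text{where}\quad F(U) = -\hat r(K_4,U) - \hat r(C_4,U).
\end{equation}

Our kernel for $P_4$ belongs to the following family.
Take two disjoint finite sets $A$ and $B$, called \emph{sides},
a symmetric $A\times A$ matrix $X$, a symmetric $B \times B$ matrix $Y$,
and an $A\times B$ matrix $L$ whose rows and columns sum to zero.
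All entries lie in $[-1,1]$.
Give $A$ total mass $p$ and $B$ total mass $\bar p = 1-p$, spread uniformly,
and attach to each point an independent uniform sign $\sigma=\pm1$.
The resulting \emph{two-sided kernel} on $(A\cup B)\times\{\pm1\}$ is
$$ U\big((x,\sigma),(x',\sigma')\big) \;=\;
\begin{cases}
\sigma\sigma' X_{xx'} & x,x' \in A,\\
\sigma\sigma' Y_{xx'} & x,x' \in B,\\
L_{xx'} & x\in A,\ x' \in B.
\end{cases} $$
It is clearly balanced.
On each side we have used the classical double cover of a sign matrix, familiar from the theory of two-graphs~\cite{Seidel}.

Now consider a regular icosahedron centered at the origin.
Let $A$ be the ten axes through the centers of its faces, and let $B$ be the six axes through its vertices.
Set $L_{xy}=1$ if the axis $y$ passes through a vertex of a face centered on $x$, and $L_{xy}=-1$ otherwise.
Every row has three positive entries and every column has five, so the rows and columns sum to zero.
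Choose a unit vector on each axis.
Let $S_A$ and $S_B$ be the matrices with zero diagonal whose other entries are
the signs of the inner products of these vectors, within $A$ and within $B$ respectively.
A different choice of vectors only relabels the signs~$\sigma$.
The \emph{icosahedral kernel} $U_0$ is the two-sided kernel with this $L$ and with
$$ X = \tfrac49 I - S_A, \qquad Y = -S_B, \qquad p = \tfrac{11}{20}. $$

In terms of graphs, each of the $20$ face centers is blown up to $11n$ vertices,
and each of the $12$ vertices of the icosahedron to $15n$ vertices.
Two points of the same kind on different axes are joined if they form an acute angle.
A face and a vertex are joined if neither the vertex nor its antipode lies on the face.
The edges along each axis are random.
Their probability is $5/18$ inside the class of a face, $13/18$ between opposite faces,
and $1/2$ inside and between the two classes on a vertex axis.

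The kernel $U_0$ already gives $I(P_4)>0.201814$.
The last step in both of our constructions is the following operation,
a form of the weight splitting of Even-Zohar and Feinstein~\cite{EF}.
Let $U$ be a kernel on $V$ and let $\Omega$ be another finite probability space.
We regard $U$ as a kernel on $V\times\Omega$ that ignores the second coordinate.
A \emph{splitting} of $U$ is a kernel $U+Z$ on $V \times \Omega$ such that
\begin{equation}\label{split}
\E_{h'}\, Z\big((v,h),(v',h')\big) = 0 \qquad\text{for all } v,v'\in V \text{ and } h\in\Omega .
\end{equation}

Nested blow-ups~\cite{PG} can be described in this way.
For every axis $x \in A\cup B$ choose a balanced kernel $W_x$ on a space $\Omega_x$,
with $|W_x|\leq 5/9$ if $x\in A$. Put $\Omega=\prod_x\Omega_x$.
Let $Z$ equal $W_x(h_x,h'_x)$ if both points lie on the axis $x$, and let $Z=0$ if they lie on different axes.
We say that the balanced kernel $U_0+Z$ is obtained by \emph{inserting} the kernels $W_x$ into $U_0$.
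Define $U_{n+1}$ by inserting $U_n$ at the six vertex axes, and zero at the face axes.
Proposition~\ref{IP4} will follow from~\eqref{sample} and
\begin{equation}\label{RP4}
\lim_{n\to\infty} R(P_4,U_n) \;>\; 0.201817 .
\end{equation}

For $K_4+A_4$ we start from a $192$-point kernel of~\cite{EF}.
For $x\in\F_2^6$ let
$$ f(x) = (-1)^{x_1x_2+x_3x_4+x_5x_6}, $$
and let $w$ be the all-ones vector.
Then $\sum_x f(x)=8$, and
\begin{equation}\label{parity}
f(x+w) = \begin{cases} \phantom{-}f(x) & \text{if $x$ has odd weight,}\\ -f(x) & \text{if $x$ has even weight.}\end{cases}
\end{equation}
There are twelve vectors of odd weight on which $f=-1$.
They form six pairs $z_j,\ \bar z_j = z_j+w$, where $1\leq j\leq 6$.
Let $\Sigma$ consist of these twelve vectors and $w$.
We identify $\F_2^6$ with the subgroup $\{0\}\times\F_2^6$ of $\Gamma=\Z_3\times\F_2^6$.
Define $u$ on $\Gamma$ by $u(0,x)=f(x)$ and $u(\pm1,x)=-f(x)$, except that on $\Sigma$ the value $-1$ is replaced by
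$$ u(z_j)=u(\bar z_j)=s-1, \qquad\qquad u(w)=t-1, $$
where $s,t\in[0,2]$. Let $T(g,g')=u(g-g')$, with the uniform measure on $\Gamma$.
This is the weighted graph $W_{192}$ of~\cite{EF}, with edge probabilities $\alpha=1-s/2$ and $\beta=1-t/2$.

\begin{prop*}[{Even-Zohar and Feinstein~\cite[Proposition 18]{EF}}]
We have $192^3\, R(K_4+A_4,T) = P_{192}(\alpha,\beta)$, where
\begin{align*}
P_{192}(\alpha,\beta) ={}& 72\alpha^4\beta^2 - 144\alpha^4\beta - 288\alpha^3\beta^2 + 1224\alpha^4 + 2304\alpha^3\beta + 648\alpha^2\beta^2 + 3\beta^4 \\
& - 7008\alpha^3 - 4176\alpha^2\beta - 576\alpha\beta^2 - 16\beta^3 + 66888\alpha^2 + 9216\alpha\beta + 990\beta^2 \\
& - 97344\alpha - 6552\beta + 251655 .
\end{align*}
\end{prop*}

In~\cite{EF} the weights of $z_j$ and $\bar z_j$ are split along subgroups of index two.
We use six independent subgroups of index four.
Let $\Omega=(\F_2^2)^6$, with the uniform measure.
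For $h=(h_1,\dots,h_6)\in\Omega$, let $N(h)$ be the number of indices $j$ with $h_j=0$.
Fix
$$ s = 0.441, \qquad\qquad t = 2\Pr(N\geq2) = \tfrac{1909}{2048}, $$
and define functions of mean zero on $\Omega$ by
$$ \phi_j(h) = 4\cdot\mathbf 1[h_j=0]-1, \qquad\qquad \psi(h) = 2\cdot\mathbf 1[N(h)\geq2]-t . $$
Our splitting is $T'=T+Z$, where
$$ Z\big((g,h),(g',h')\big) = \begin{cases}
s\,\phi_j(h+h') & g-g'\in\{z_j,\bar z_j\},\\
\psi(h+h') & g-g'=w,\\
0 & \text{otherwise.}
\end{cases} $$
All values of $T'$ lie in $\{-1,\,4s-1,\,1\}$, so $T'$ is a kernel.
Proposition~\ref{iK4A4} will follow from
\begin{equation}\label{RK4A4}
R(K_4+A_4,T') \;<\; 0.03013886 .
\end{equation}

\section{Computation}\label{compsect}

The two coefficients in~\eqref{funcP4} take a simple form for two-sided kernels.
For $y\in B$ let $D_y$ be the diagonal matrix formed from column $y$ of $L$.
For $x \in A$ let $D_x$ be the diagonal matrix formed from row~$x$.

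\begin{lem}\label{twosided}
Let $U$ be a two-sided kernel with $|A|=a$ and $|B|=b$. Then
\begin{align*}
\hat r(K_4,U) &= \frac{4p^3\bar p}{a^3b}\sum_{y\in B}\tr\big((XD_y)^3\big) + \frac{4p\bar p^3}{ab^3}\sum_{x\in A}\tr\big((YD_x)^3\big),\\
\hat r(C_4,U) &= \frac{p^4}{a^4}\tr(X^4) + \frac{\bar p^4}{b^4}\tr(Y^4) + \frac{2p^2\bar p^2}{a^2b^2}\tr\big((L^TL)^2\big).
\end{align*}
\end{lem}

\begin{proof}
Assign the four vertices of $H$ to the two sides, and average first over the signs $\sigma$.
The result is zero unless every vertex of $H$ has an even number of neighbors on its own side,
and in that case the signs cancel.
For $K_4$ this means three vertices on one side and one on the other.
There are four such assignments with three vertices in $A$,
and each contributes $p^3\bar p$ times the average of
$X_{x_1x_2}X_{x_2x_3}X_{x_3x_1}L_{x_1y}L_{x_2y}L_{x_3y}$.
This gives the first term, and the second is symmetric.
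For $C_4$, either all vertices lie on one side, or the sides alternate in one of two ways.
\end{proof}

\begin{lem}\label{ico}
The icosahedral kernel satisfies $\hat r(K_4,U_0)=-0.116424$ and $\hat r(C_4,U_0)<0.0400805$.
In particular, $F(U_0)>0.0763435$.
\end{lem}

\begin{proof}
Reversing one of the chosen unit vectors conjugates $S_A$ or $S_B$ by a diagonal sign matrix.
This does not affect the traces in Lemma~\ref{twosided}, so we may choose the vectors separately for each trace.
We write $J$ for an all-ones matrix, and use the identity
\begin{equation}\label{cube}
\tr\left(\left[\begin{pmatrix} k & m\\ m & \ell\end{pmatrix}\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right]^3\right) = k^3-\ell^3-3m^2(k-\ell).
\end{equation}

Fix $y\in B$ and a vertex on it.
The face centers form a dodecahedron, in which two points make an acute angle
exactly when their graph distance is at most two.
Represent $A$ by the centers $c_i$, $i\in\Z_5$, of the five faces around the chosen vertex,
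followed by the points $c_i'$, where $c_i'$ is the third neighbor of $c_i$ in the dodecahedron.
Let $C$ be the circulant matrix with first row $(0,1,-1,-1,1)$. Then
$$ S_A = \begin{pmatrix} J-I & I+C\\ I+C & C\end{pmatrix}, \qquad\qquad D_y = \begin{pmatrix} I&0\\0&-I\end{pmatrix}. $$
The matrix $C$ annihilates the constant vector, and its other eigenvalues are $\pm\sqrt5$, each twice.
Diagonalizing $C$ and $J$ together breaks $S_A$ into five $2\times2$ blocks as in~\eqref{cube}.
One has $(k,\ell,m)=(4,0,1)$, and for each sign two have $(k,\ell,m)=(-1,\pm\sqrt5,1\pm\sqrt5)$.
The corresponding values of~\eqref{cube} are $52$ and $47\pm19\sqrt5$. Hence
$$ \tr\big((S_AD_y)^3\big) = 52+4\cdot47 = 240 . $$
The matrices $S_A$ and $S_A^2$ have constant diagonals, while $D_y^2=I$ and $\tr D_y=0$.
Therefore the terms that involve $\frac49I$ in the expansion of $\tr((XD_y)^3)$ vanish, and this trace equals $-240$.

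The first block has eigenvalues $2+\sqrt5$ and $2-\sqrt5$.
Each of the others has eigenvalues $-3$ and $2\pm\sqrt5$, with the corresponding sign.
Thus $S_A$ has each of $2\pm\sqrt5$ three times and $-3$ four times,
and the traces of its first four powers are $0,\,90,\,120,\,1290$. With $\theta=4/9$ we get
$$ \tr(X^4) = 1290-480\theta+540\theta^2+10\theta^4 < 1183.73 . $$

Next fix $x\in A$ and a face centered on it.
Represent $B$ by the vertices $b_1,b_2,b_3$ of this face, followed by $b_1',b_2',b_3'$,
where $b_i'$ is the third vertex of the neighboring face that avoids $b_i$.
Two vertices of the icosahedron make an acute angle exactly when they are adjacent, so
$$ S_B = \begin{pmatrix} J-I & J-2I\\ J-2I & I-J\end{pmatrix}, \qquad\qquad D_x = \begin{pmatrix} I&0\\0&-I\end{pmatrix}. $$
Here one block has $(k,\ell,m)=(2,-2,1)$ and two have $(-1,1,-2)$.
All three have eigenvalues $\pm\sqrt5$, and the values of~\eqref{cube} are $4,\,22,\,22$. Hence
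$$ \tr\big((YD_x)^3\big)=-48, \qquad\qquad \tr(Y^4)=150 . $$

Finally, any two vertex axes are joined by one antipodal pair of edges, and each edge lies in two faces.
So any two columns of $L$ have exactly two common positive entries, and their inner product is $-2$.
Thus $L^TL=12I-2J$ and $\tr((L^TL)^2)=720$.
Lemma~\ref{twosided} now gives
$$ \hat r(K_4,U_0) = -\tfrac{24}{25}\,p^3\bar p-\tfrac89\,p\bar p^3, \qquad
   \hat r(C_4,U_0) < 0.118373\,p^4+\tfrac{25}{216}\,\bar p^4+\tfrac25\,p^2\bar p^2 , $$
and we substitute $p=11/20$ and $\bar p=9/20$.
\end{proof}

To evaluate a splitting $U+Z$, we expand a product over the edges of a $4$-vertex graph
and classify the terms by the set of edges that carry a factor $Z$.
We call these the \emph{$Z$-edges}.
If some vertex meets exactly one $Z$-edge, then the term has mean zero by~\eqref{split}.
Apart from the term with no $Z$-edges, there remain four cases:
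the $Z$-edges form a triangle, a $4$-cycle, a $K_4$ with one edge removed, or a $K_4$.

\begin{lem}\label{insert}
If $U$ is obtained by inserting the kernels $W_x$ into $U_0$, then
$$ F(U) = F(U_0)+\sum_{x\in A\cup B} \mu_x^4\,F(W_x), $$
where $\mu_x$ is the mass of the axis $x$, namely $11/200$ for $x\in A$ and $3/40$ for $x\in B$.
\end{lem}

\begin{proof}
Expand $\hat r(H,U)$ for $H=C_4$ and $H=K_4$.
In each of the four cases the $Z$-edges form a connected graph, so all their endpoints must lie on one axis $x$.
The term in which every edge of $H$ is a $Z$-edge contributes $\sum_x\mu_x^4\,\hat r(H,W_x)$.
The other cases occur only for $H=K_4$, and we show that they contribute nothing.

If there are four or five $Z$-edges, then all four points lie on $x$ and the remaining edges form a nonempty matching.
Each of these edges carries a multiple of $\sigma_i\sigma_j$, so the mean is zero.
If the $Z$-edges form a triangle, let $y$ be the axis of the fourth point.
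When $y$ is on the same side as $x$, averaging over the signs again gives zero.
When $y$ is on the other side, the three remaining edges contribute the cube of the entry of $L$ indexed by $x$ and $y$.
This cube equals the entry itself, whose average over $y$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{IP4}]
Lemma~\ref{insert} gives $F(U_{n+1})=F(U_0)+6(3/40)^4F(U_n)$. By Lemma~\ref{ico},
$$ \lim_{n\to\infty}F(U_n) \;=\; \frac{F(U_0)}{1-6(3/40)^4} \;>\; 0.0763579 . $$
Since $\frac3{16}\cdot1.0763579>0.201817$, the bound~\eqref{RP4} follows from~\eqref{funcP4}.
\end{proof}

We turn to the second construction, in which all four cases contribute.

\begin{lem}\label{delta}
Let $\lambda=405/2048$. Then
$$ 192^3\,R(K_4+A_4,T') = P_{192}(\alpha,\beta)+\tfrac1{32}(\Delta_3+\Delta_4+\Delta_5+\Delta_6), $$
where
\begin{align*}
\Delta_3 &= 432\,\lambda s^2\,(24s+2t-16+s^2t), &
\Delta_5 &= (432\,t\lambda+864\,\lambda^2)\,s^4,\\
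\Delta_4 &\leq 54\big[(8+2t^2)s^4+(8+4s^2)s^2\lambda^2\big]+6\lambda^2, &
\Delta_6 &= 216\,\lambda^2s^4 .
\end{align*}
\end{lem}

\begin{proof}
We first collect some facts about $\Omega$.
The function $\phi_j$ is the sum of the three nontrivial characters of the $j$th coordinate.
Let $\chi$ be one of them.
The average of $\psi\chi$ over $h_j$ is $1/2$ if exactly one of the other five coordinates is zero, and it is $0$ otherwise.
That event has probability $405/1024=2\lambda$.
Hence $\hat\psi(\chi)=\lambda$, and no Fourier coefficient of $\psi$ exceeds $\lambda$ in absolute value.
Since $\E\psi^2\leq1$, it follows that $\sum_\chi\hat\psi(\chi)^4\leq\lambda^2$, where the sum is over all characters.
With convolution normalized as an average, we also have, for $j \neq k$,
$$ \phi_j*\phi_j=\phi_j,\qquad \phi_j*\phi_k=0,\qquad \psi*\phi_j=\lambda\phi_j,\qquad \phi_j^2=3+2\phi_j . $$
In particular $\E\psi\phi_j=3\lambda$, $\E\psi\phi_j^2=6\lambda$ and $\E\phi_j^3=6$.

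The only element of even weight in $\Sigma$ is $w$.
Therefore every triangle and every $K_4$ in the Cayley graph of $\Sigma$ lies in a coset of one of the subgroups
$G_j=\{0,z_j,\bar z_j,w\}$.

Now expand
$$ 32\,R(K_4+A_4,T') \;=\; \E\;\tfrac12\Big[\prod_e(1+T_e+Z_e)+\prod_e(1-T_e-Z_e)\Big], $$
where $e$ runs over the six edges of $K_4$.
By translation invariance we fix the $\Gamma$-coordinate of one vertex at $0$,
and we sum over the $192^3$ choices for the other three.
Let $\Delta_k$ be the total of the terms with $k$ $Z$-edges.
If $T_1,T_2,\dots$ are the values of $T$ on the remaining edges, then the product of the $Z$-factors has coefficient
$$ T_1+T_2+T_3+T_1T_2T_3,\qquad 1+T_1T_2,\qquad T_1,\qquad 1 $$
for $k=3,4,5,6$ respectively.

\emph{Three edges.}
There are $4$ triangles in $K_4$, and $36$ ordered triangles starting at $0$ in the Cayley graph.
For each of them the $Z$-factors have mean $s^2\E\psi\phi_j=3\lambda s^2$.
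Suppose that the triangle lies in $G_j$, and sum its coefficient over the fourth vertex.
The linear terms give $3\sum_g u(g)=3(12s+t-8)$.
On each coset of $G_j$, the cubic term sums to the third elementary symmetric function of the four values of $u$ there.

If $s$ and $t$ were zero, then by~\eqref{parity} these four values would be signs with product $-1$.
The symmetric function would be minus their sum, and the total over all cosets would be $8$.
Only six cosets meet $\Sigma$.
On $G_j$ the values are $1,s-1,s-1,t-1$, and the function changes by $s^2t-2s-t$.
On each of the five cosets $z_k+G_j$ with $k\neq j$ the values are $s-1,s-1,1,-1$, and it changes by $-2s$.
The coefficient therefore sums to
$$ 3(12s+t-8)+(8-12s-t+s^2t) \;=\; 24s+2t-16+s^2t , $$
which gives $\Delta_3$.

\emph{Four edges.}
There are $3$ four-cycles in $K_4$, and for each we sum over the closed $4$-walks with steps in $\Sigma$.
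The walk $(w,w,w,w)$ contributes $2\sum_\chi\hat\psi(\chi)^4\leq2\lambda^2$.
Since $\phi_j*\phi_k=0$ for $j\neq k$, every other contributing walk stays in a single $G_j$.
The two walks that repeat $z_j$ or $\bar z_j$ four times have mean $3s^4$ and coefficient $2$ each.
For two distinct steps $g,g'$ there are six walks that use each of them twice, and their coefficients add up to
$$ 4\big(1+u(g+g')\big)+2\big(1+u(g+g')^2\big) \;=\; 4+2\big(1+u(g+g')\big)^2 . $$
For the pair $\{z_j,\bar z_j\}$ this equals $4+2t^2$, and the mean is $3s^4$.
For each of the two pairs containing $w$ it equals $4+2s^2$, and the mean is $3s^2\lambda^2$.
Summing over the six values of $j$ and the three cycles gives the bound on $\Delta_4$.

\emph{Five edges.}
There are $6$ choices of the missing edge.
Place the two vertices that avoid it at $0$ and $g\in\Sigma$, and its endpoints at $v$ and $v'$.
The coefficient is $u(v+v')$.

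If $g=w$, then $v\in\{z_j,\bar z_j\}$ and $v'\in\{z_k,\bar z_k\}$ for some $j,k$, and the mean is $s^4\E\psi\phi_j\phi_k$.
The four coefficients cancel by~\eqref{parity} if $j\neq k$, and they add up to $2t$ if $j=k$.
This contributes $6\cdot2t\cdot6\lambda s^4=72t\lambda s^4$.

If $g$ is one of the other twelve elements, then $v,v'\in\{w,g+w\}$.
The mean is $s^3\lambda^2\E\phi_j^3=6s^3\lambda^2$, and the four coefficients add up to $2s$.
This contributes $144\lambda^2s^4$ in all, and $\Delta_5$ follows.

\emph{Six edges.}
There are $36$ ordered copies of $K_4$ starting at $0$.
In each, two disjoint edges carry $\psi$ and the other four carry $s\phi_j$.
Averaging over the coordinates other than $j$ turns each $\psi$ into $\lambda\phi_j$.
The mean of the product of $\phi_j$ over all six edges counts the labelings of the edges
by nonzero elements of $\F_2^2$ that sum to zero at every vertex.
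These are the $6$ proper $3$-edge-colorings of $K_4$.
Hence $\Delta_6=36\cdot6\,\lambda^2s^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{iK4A4}]
Our parameters correspond to $\alpha=0.7795$ and $\beta=2187/4096$. Substitution gives
$$ P_{192}(\alpha,\beta)<213320.311,\quad \Delta_3<-55.99,\quad \Delta_4<23.73,\quad \Delta_5<4.29,\quad \Delta_6<0.32 . $$
By Lemma~\ref{delta},
$$ R(K_4+A_4,T') \;<\; \frac{213320.311-27.65/32}{192^3} \;<\; \frac{213319.447}{192^3} \;<\; 0.03013886 , $$
which is~\eqref{RK4A4}.
\end{proof}

\section{Discussion}\label{discsect}

The construction of Even-Zohar and Linial for $P_4$ is also two-sided.
Before nesting, it corresponds to $p=1/2$ and $X=Y=-L$,
where $X$ is the sign matrix of the Paley graph of order $9$, with zero diagonal.
The two kernels compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\hline
 & $\hat r(K_4,U)$ & $\hat r(C_4,U)$ & $R(P_4,U)$ & after nesting \\
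\hline
Paley~\cite{EL} & $-0.098765$ & $0.024691$ & $0.201389$ & $0.201408$ \\
Icosahedral & $-0.116424$ & $0.040080$ & $0.201814$ & $0.201817$ \\
\hline
\end{tabular}
\end{center}
Taking a tensor product with $K_4$, as in~\cite{EL}, forces the three matrices to agree up to sign.
Our gain comes from letting them differ, and even have different sizes.
The icosahedral kernel has a larger $C_4$ coefficient, but the change in the $K_4$ coefficient more than compensates.
This trade does not help with $K_4+A_4$, where the $C_4$ coefficient has three times the weight of the $K_4$ coefficient.

The limit in~\eqref{RP4} is not the true value of $I(P_4)$.
Let $W$ be $5/9$ times the tensor product of $U_0$ with the sign matrix of $M_4$, which has $+1$ on its diagonal.
Spectral profiles multiply under tensor products,
and the $K_4$ and $C_4$ coefficients of $M_4$ are $1/2$ and $1/4$~\cite{T97,EL}. Hence
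$$ F(W) \;>\; \left(\tfrac59\right)^4\left(\tfrac{25}{81}\cdot\tfrac{0.1164}{2}-\tfrac{0.0401}{4}\right) \;>\; 0 . $$
By Lemma~\ref{insert}, inserting $W$ at the face axes gives a further improvement.
It is of order $10^{-8}$ only, so we expect that substantial progress will require a different starting kernel.

Lemma~\ref{twosided} suggests where to look for one.
Once $L$ and $p$ are fixed, the matrices $X$ and $Y$ can be optimized separately,
and each of the two objective functions is a polynomial of degree four.
We do not know whether some choice of $L$ does substantially better than the icosahedral one,
or whether two-sided kernels can approach $I(P_4)$ at all.

\begin{thebibliography}{99}

\bibitem{BGLLPS}
L.~Bodn\'ar, J.~Gao, J.~Le\'on, X.~Liu, O.~Pikhurko, and S.~Sun.
The inducibility of 6-vertex graphs. arXiv:2606.00290, 2026.

\bibitem{Erdos}
P.~Erd\H{o}s. On the number of complete subgraphs contained in certain graphs.
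\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 7:459--464, 1962.

\bibitem{EF}
C.~Even-Zohar and N.~Feinstein. Improved constructions for Ramsey multiplicities. arXiv:2612.16697, 2026.

\bibitem{EL}
C.~Even-Zohar and N.~Linial. A note on the inducibility of 4-vertex graphs.
\emph{Graphs Combin.}, 31(5):1367--1380, 2015. arXiv:1312.1205.

\bibitem{Exoo}
G.~Exoo. Dense packings of induced subgraphs. \emph{Ars Combin.}, 22:5--10, 1986.

\bibitem{GLLV}
A.~Grzesik, J.~Lee, B.~Lidick\'y, and J.~Volec. On tripartite common graphs.
\emph{Combin. Probab. Comput.}, 31:907--923, 2022.

\bibitem{Hirst}
J.~Hirst. The inducibility of graphs on four vertices. \emph{J. Graph Theory}, 75(3):231--243, 2014.

\bibitem{PPSS}
O.~Parczyk, S.~Pokutta, C.~Spiegel, and T.~Szab\'o. New Ramsey multiplicity bounds and search heuristics.
\emph{Found. Comput. Math.}, 2025. arXiv:2206.04036.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic. The inducibility of graphs. \emph{J. Combin. Theory Ser. B}, 19:189--203, 1975.

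\bibitem{Razborov}
A.~A. Razborov. Flag algebras. \emph{J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem{Seidel}
J.~J. Seidel. A survey of two-graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973)},
pages 481--511. Accad. Naz. Lincei, 1976.

\bibitem{T89}
A.~Thomason. A disproof of a conjecture of Erd\H{o}s in Ramsey theory.
\emph{J. London Math. Soc.}, 39:246--255, 1989.

\bibitem{T97}
A.~Thomason. Graph products and monochromatic multiplicities. \emph{Combinatorica}, 17(1):125--134, 1997.

\bibitem{flagmatic}
E.~R. Vaughan. Flagmatic, a software package for flag algebra computations, 2013.

\end{thebibliography}

\end{document}
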